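\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\Hess{{\mathcal H}}
\def\M{{\mathcal M}}
\def\R{{\mathcal R}}
\def\T{{\mathcal T}}
\def\Y{{\mathcal Y}}
\def\IC{{\mathcal I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{Universality of cell closures in Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Regular Hessenberg varieties are paved by affine cells. We show that the closures of these cells, unlike Schubert varieties, are universal in three senses. Their intersections satisfy Murphy's law, so in general the paving has no refinement to a stratification by affines. Containment of one cell in the closure of another includes Horn's problem, and every Littlewood--Richardson coefficient is the number of branches of a closure along a cell. The cohomology of every complex projective variety is a stalk of the intersection complex of a closure. These results hold for every regular Jordan type in type $A$, and for regular nilpotents in each classical type. We also prove that the Peterson variety of $GL_n$ has odd-dimensional intersection cohomology for $n \geq 8$, so that none of its projective resolutions is paved by affines.
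\end{abstract}

\maketitle

\section{Introduction}

This paper is about how the cells of a regular Hessenberg variety fit together. Tymoczko proved that the Schubert cells cut a regular nilpotent Hessenberg variety of classical type into affine spaces \cite{T2}. The closures of these cells, now called {\em Hessenberg--Schubert varieties}, give a basis for homology, just as Schubert varieties do in the flag variety. A paving says very little about the closures themselves. One would like to know which cells a closure contains, how closures meet, and whether their singularities admit a Kazhdan--Lusztig theory. We show that the first question contains Horn's problem, the second contains the realization problem for matroids, and the third contains the cohomology of all projective varieties.

Let $G=GL_n(\C)$, let $B$ be the subgroup of upper-triangular matrices, and identify $G/B$ with the variety of complete flags $V_\bullet$ in $\C^n$. A Hessenberg function is a nondecreasing map $h$ from $\{1,\ldots,n\}$ to itself with $h(i)\geq i$. Together with a matrix $X$, it defines the Hessenberg variety
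\[\Hess(X,h)=\{V_\bullet : XV_i\subseteq V_{h(i)} \textup{ for all } i\}.\]
We take $X$ to be a {\em regular Jordan matrix}, meaning an upper-triangular matrix in Jordan form with one block for each eigenvalue. The extreme cases are the regular nilpotent $N$, which is a single nilpotent block, and the diagonal matrices with distinct eigenvalues. The nonempty sets
\[P_w=\Hess(X,h)\cap BwB/B\]
are affine spaces, and they pave $\Hess(X,h)$ \cite{dMPS, T1, T2, P}.

\begin{theorem*}
For each of the following there are an integer $n$, a Hessenberg function $h$, and permutations in $S_n$ for which the assertion holds for every regular Jordan matrix $X$ of size $n$.
\begin{enumerate}
\item Given an affine variety $S$ defined over $\Q$, an open subset of the intersection $\overline{P_{v}}\cap\overline{P_{w_1}}\cap\cdots\cap\overline{P_{w_l}}$ admits a smooth surjective morphism to $S$.
\item Given partitions $\lambda,\mu,\nu$ with $|\lambda|+|\mu|=|\nu|$, the cell $P_v$ lies in $\overline{P_w}$ if and only if the Littlewood--Richardson coefficient $c_{\lambda\mu}^{\nu}$ is nonzero. In that case $\overline{P_w}$ has exactly $c_{\lambda\mu}^{\nu}$ analytic branches at a general point of $P_v$.
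\item Given a complex projective variety $S$, the local intersection cohomology of $\overline{P_w}$ at some point is $H^*(S)$.
\end{enumerate}
In each case $\Hess(X,h)$ is defined by a single condition $XV_a\subseteq V_b$ with $a<b$.
\end{theorem*}

All three parts come from one explicit local model, stated in full in Theorem \ref{main theorem}. They are Corollaries \ref{murphy}, \ref{horn} and \ref{stalks}. It follows that the paving cannot in general be refined to a stratification by affines, or even by unirational varieties, and that Hessenberg--Schubert varieties need not be Cohen--Macaulay. Corollary \ref{classical} carries the results to the other classical types. Part (1) concerns intersections: we do not prove that every singularity type occurs on a single closure.

The closure relations are as simple as possible in the Peterson variety $\Y_n=\Hess(N,h)$, where $h(i)=i+1$ for $i<n$. Each closure there is a union of cells and a product of smaller Peterson varieties. Even so, the vanishing of odd-dimensional cohomology proved in \cite{T2} does not extend to intersection cohomology.

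\begin{theorem*}
If $m\geq 1$ and $n\geq (m^2+7m+8)/2$, then $IH^{m+2}(\Y_n)$ has a nonzero Hodge component of type $(m+1,1)$. In particular $IH^3(\Y_n)\neq 0$ for $n\geq 8$, and no smooth projective variety that maps onto such a $\Y_n$ is paved by affines.
\end{theorem*}

This is Theorem \ref{peterson} together with Corollary \ref{no resolution}.

Earlier work on closures treats special Hessenberg functions or torus-fixed points. Insko and Yong found the singular locus of the Peterson variety and showed that it is usually not normal \cite{IY}; see also \cite[Section 9.2]{WY}. Insko, Precup and Woo described the closures for all regular $X$ when $h(i)=i+1$ \cite{IPW}. Precup and Tymoczko studied closure relations and components for parabolic Hessenberg functions \cite{PT}. For regular semisimple $X$ and arbitrary $h$, the torus-fixed points of $\overline{P_w}$ were determined by Cho, Hong and Lee \cite{CHL} and by Harada and Precup \cite{HP}. Our results contrast with those for Schubert varieties, which are unions of cells and whose local and global intersection cohomology vanishes in odd degrees \cite{KL}.

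The sources of universality that we use are known. They are Mn\"ev's theorem \cite{M, La}, which underlies Vakil's Murphy's law \cite{V}, and Reineke's presentation of a projective variety as a quiver Grassmannian \cite{Re}. The matroid strata of \cite{GGMS} arise by intersecting Schubert cells for many different Borel subgroups, whereas here a single paving produces them. The result on $\Y_n$ combines Kirwan's theorem on torus actions \cite{Ki} with Peterson's description of the opposite cells of $\Y_n$ by quantum cohomology, which was proved in type $A$ by Rietsch \cite{Ri}.

Section 2 collects what we need about slices, intersection cohomology and Schubert problems. Section 3 constructs a linear space transverse to a Schubert cell, on which the Hessenberg condition becomes a system of commuting squares. Section 4 computes the closures of cells from these equations and deduces the first theorem. Section 5 treats the Peterson variety and is independent of Sections 3 and 4.

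\section{Background and definitions}

We fix conventions and record the results that we quote. Varieties are complex and reduced but need not be irreducible. Intersections and fibers carry their reduced structure, and cohomology has rational coefficients.

\subsection{Stratifications}

A {\em stratification} of a variety is a partition into finitely many irreducible locally closed subsets such that the closure of each is a union of others. It {\em refines} a paving if each cell is a union of strata. In that case the closure of each cell is a union of strata, and so is every set built from these closures by intersections and complements.

The {\em matroid strata} in the space of $k\times r$ matrices are obtained by prescribing which maximal minors vanish and which do not. We use Mn\"ev's universality theorem \cite{M} in the form given by Lafforgue \cite[Th\'eor\`eme I.14]{La}.

\begin{lemma}\label{mnev}
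For each affine variety $S$ defined over $\Q$, there is an $r$ and a matroid stratum of $3\times r$ matrices that admits a smooth surjective morphism to $S$.
\end{lemma}

\subsection{Slices to Schubert cells}\label{slices}

For $I\subseteq\{1,\ldots,n\}$, write $E_I$ for the corresponding coordinate subspace of $\C^n$. A permutation $v$ is the same as a second total order $\prec$ on $\{1,\ldots,n\}$, given by $v(1)\prec v(2)\prec\cdots\prec v(n)$. The flag $vB$ consists of the spaces $E_I$ for which $I$ is an initial segment of $\prec$.

Let $U_v$ be the group of unitriangular matrices whose off-diagonal entries lie in the positions $(\alpha,\beta)$ with $\alpha<\beta$ and $\alpha\succ\beta$. Let $U_v^-$ be defined in the same way by the conditions $\alpha>\beta$ and $\alpha\succ\beta$. Multiplication identifies $U_v\times U_v^-$ with the conjugate by $v$ of the lower unitriangular group. Hence
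\begin{equation}\label{chart}
U_v\times U_v^-\longrightarrow G/B,\qquad (u,s)\mapsto usvB
\end{equation}
is an open embedding. The Schubert cell of $v$ is the locus $s=1$. Since $U_v\subseteq B$, the preimage of $BwB/B$ is $U_v\times\Sigma_w$, where
\[\Sigma_w=\{s\in U_v^-: svB\in BwB/B\}.\]
If $I$ is an initial segment of $\prec$ and $J$ is an initial segment of $<$, then the rank
\[\rho_{I,J}(s)=\operatorname{rank}\bigl(E_I\stackrel{s}{\longrightarrow}\C^n\longrightarrow\C^n/E_J\bigr)\]
is constant on each $\Sigma_w$.

\subsection{Intersection cohomology}

For an irreducible variety $Y$, let $\IC_Y$ be the intersection complex, normalized to be $\Q$ in degree zero on the smooth locus. Its stalks are the local intersection cohomology of $Y$. A resolution $\pi:\widetilde Y\to Y$ is {\em small} if, for each $j>0$, the set of points whose fiber has dimension at least $j$ has codimension greater than $2j$. For a small resolution $R\pi_*\Q=\IC_Y$, so the stalks of $\IC_Y$ are the cohomology groups of the fibers \cite{GM}.

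In Section 5 we regard $\IC_Y$ as a complex of mixed Hodge modules \cite{Sa}. If $\pi$ is a surjective morphism to $Y$ from a smooth connected projective variety, the decomposition theorem shows that $\IC_Y$ is a direct summand of $R\pi_*\Q$. We also need the following result.

\begin{lemma}\label{kirwan}
Let $Y\subseteq G/B$ be an irreducible closed subvariety that is stable under the matrices $\operatorname{diag}(t^n,\ldots,t^2,t)$. Let $i:C\to Y$ be the inclusion of the intersection of $Y$ with an opposite Schubert cell. Then $H^j(C,i^!\IC_Y)$ is a subquotient of the Hodge structure $IH^j(Y)$.
\end{lemma}

\begin{proof}
The intersections of $Y$ with the opposite Schubert cells form a Bia{\l}ynicki-Birula decomposition of $Y$. Adding them one at a time filters $Y$ by closed subsets, and the groups $H^j(C,i^!\IC_Y)$ are the relative terms in the associated long exact sequences of intersection cohomology with supports. Kirwan proved that these sequences break into short exact sequences \cite{Ki}. This also follows from the purity of hyperbolic localization \cite{Br}, applied on $G/B$. All the maps are morphisms of mixed Hodge structures by \cite{Sa}.
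\end{proof}

\subsection{Schubert problems}

Fix $r\geq1$ and positive integers $\mathbf m=(m_0,\ldots,m_r)$. Let $Z_i=\C^{m_i}$, let $Z_i^j$ be the span of its first $j$ basis vectors, and put
\[\R=\bigoplus_{i=1}^r\Hom(Z_0,Z_i).\]

\begin{definition}
A {\em Schubert problem} on $\mathbf m$ is a tuple $\Omega=(\Omega_0,\ldots,\Omega_r)$ in which $\Omega_i$ is a Schubert variety, relative to the flag $Z_i^\bullet$, in some Grassmannian $\Gr(k_i,Z_i)$ with $0\leq k_i\leq m_i$. Its variety of solutions at $x=(x_1,\ldots,x_r)\in\R$ is
\[\Sol_\Omega(x)=\{(L_0,\ldots,L_r)\in\Omega_0\times\cdots\times\Omega_r : x_iL_0\subseteq L_i \textup{ for } 1\leq i\leq r\}.\]
\end{definition}

The set of $x$ for which a solution exists is closed, because the $\Omega_i$ are projective. When all the $k_i$ are equal and the $x_i$ are invertible, $\Sol_\Omega(x)$ is the intersection of $\Omega_0$ with the translates $x_i^{-1}\Omega_i$.

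The next lemma adapts the construction of \cite{Re} to this setting. Ringel has proved a statement of this kind for every wild acyclic quiver \cite{Rin}.

\begin{lemma}\label{reineke}
Every nonempty projective variety $S$ is isomorphic to $\Sol_\Omega(x)$ for some $x$ and some Schubert problem in which each $\Omega_i$ is a whole Grassmannian.
\end{lemma}

\begin{proof}
Write $S\subseteq\PP(W)$ as the zero set of forms of one degree $d\geq2$. Let $Z\subseteq W^{\otimes d}$ be the space of symmetric tensors annihilated by these forms. Regard $W^{\otimes d}$ as $\Hom(\C^l,W)$, where $l=(\dim W)^{d-1}$. A symmetric tensor whose image is the line $\C w$ is a multiple of $w^{\otimes d}$. So the Veronese embedding identifies $S$ with the locus of rank one maps in $\PP(Z)$.

Take $r=l+2$ and
\[Z_0=Z\otimes\C^l,\qquad Z_1=\cdots=Z_{l+1}=Z,\qquad Z_{l+2}=W,\]
with $k_0=l$ and $k_i=1$ for $i\geq1$. Let $x_1,\ldots,x_l$ be the coordinate projections, let $x_{l+1}$ be their sum, and let $x_{l+2}$ be evaluation. The first $l$ conditions on a solution say that $L_0=L_1\oplus\cdots\oplus L_l$. The next says that $L_1,\ldots,L_{l+1}$ are all the same line $\C f$. The last says that $f$ has rank one and image $L_{l+2}$.
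\end{proof}

\section{Hessenberg equations on a linear slice}

We now attach a Hessenberg function $h$ and a permutation $v$ to the vector $\mathbf m$. The permutation is designed so that the slice $U_v^-$ contains a linear space of block matrices that is a union of the sets $\Sigma_w$. We then write the Hessenberg condition on that space in suitable coordinates.

Put $p=m_0^2+\cdots+m_r^2$ and $n=(2r+1)p+m_0+\cdots+m_r+2$. Divide $\{1,\ldots,n\}$ into consecutive blocks, named in increasing order
\begin{equation}\label{first order}
A_1<A_2<\cdots<A_r<d_1<A_0<Z_r<\cdots<Z_2<Z_1<d_2<Z_0 .
\end{equation}
Here $d_1$ and $d_2$ are single indices, $A_0$ has $p$ elements, $A_i$ has $2p$ elements for $i\geq1$, and $Z_i$ has $m_i$ elements. We use the same letter for a block and for the coordinate subspace that it spans. Define $v$ by the order
\begin{equation}\label{second order}
A_0\prec Z_0\prec d_2\prec d_1\prec A_r\prec\cdots\prec A_2\prec A_1\prec Z_1\prec Z_2\prec\cdots\prec Z_r,
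\end{equation}
where $\prec$ is the reverse of $<$ inside each block.

Let $a=p$ and $b=n-m_1-\cdots-m_r$. Set $h(j)=b$ for $j\leq a$ and $h(j)=n$ otherwise, so that
\[\Hess(X,h)=\{V_\bullet: XV_a\subseteq V_b\}.\]
In the flag $vB$, the space $V_a$ is $A_0$, and $V_b$ is the sum of all the blocks other than $Z_1,\ldots,Z_r$.

Finally, let
\[\Phi=\bigoplus_{i=0}^r\Hom(A_i,Z_i),\]
regarded as a space of $n\times n$ matrices. Any product of two elements of $\Phi$ is zero, and $1+\Phi\subseteq U_v^-$. We write $\phi=(\phi_0,\ldots,\phi_r)$ for an element of $\Phi$.

\begin{lemma}\label{saturated}
The set $1+\Phi$ is a union of sets $\Sigma_w$.
\end{lemma}

\begin{proof}
Call $(\alpha,\beta)$ an {\em arrow} if $\alpha<\beta$ and $\alpha\prec\beta$. An element $1+\psi$ of $U_v^-$ has one free entry $\psi_{\beta\alpha}$ for each arrow. Comparing \eqref{first order} with \eqref{second order}, the arrows are the elements of
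\[A_0\times Z_0,\quad A_0\times\{d_2\},\quad A_0\times Z_j,\quad \{d_1\}\times Z_j,\quad A_i\times Z_j\qquad(1\leq i,j\leq r).\]
Call an arrow {\em allowed} if it lies in $A_i\times Z_i$ for some $i\geq0$, and {\em forbidden} otherwise. Then $\Phi$ is defined by the vanishing of the forbidden entries.

Table \ref{cuts} lists some pairs $(I,J)$ of initial segments for $\prec$ and $<$, with $K$ denoting the complement of $I\cup J$. The last two lines occur for each $1\leq k<r$.

\begin{table}[h]
\begin{tabular}{c|c|l|l}
$I$ ends with & $J$ ends with & $I\cap J$ & $K$\\ \hline
$Z_0$ & $A_0$ & $A_0$ & $d_2,Z_1,\ldots,Z_r$\\
$d_1$ & $d_1$ & $d_1$ & $Z_1,\ldots,Z_r$\\
$Z_k$ & $A_k$ & $A_1,\ldots,A_k$ & $Z_{k+1},\ldots,Z_r$\\
$A_{k+1}$ & $Z_{k+1}$ & $A_0,d_1,A_{k+1},\ldots,A_r$ & $Z_1,\ldots,Z_k$
\end{tabular}
\medskip
\caption{Pairs of initial segments}\label{cuts}
\end{table}

Every forbidden arrow lies in $(I\cap J)\times K$ for some line of the table, and no allowed arrow does. We show that $1+\Phi$ is the set of $s\in U_v^-$ such that $\rho_{I,J}(s)=|I\setminus J|$ for all these pairs. This suffices, since each $\rho_{I,J}$ is constant on each $\Sigma_w$.

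Let $s=1+\psi$. The matrix that defines $\rho_{I,J}(s)$ has columns indexed by $I\cap J$ and $I\setminus J$, and rows indexed by $I\setminus J$ and $K$. Its square block on $I\setminus J$ is unitriangular. So its rank is $|I\setminus J|$ exactly when
\begin{equation}\label{schur}
\psi_{K,\,I\cap J}=\psi_{K,\,I\setminus J}\,\bigl(1+\psi_{I\setminus J,\,I\setminus J}\bigr)^{-1}\,\psi_{I\setminus J,\,I\cap J}.
\end{equation}
The $(\beta,\alpha)$ entry on the right is a signed sum of products of entries of $\psi$ along paths of two or more arrows from $\alpha$ to $\beta$. Each such path contains a forbidden arrow, since two allowed arrows cannot be composed.

If $\psi\in\Phi$, both sides of \eqref{schur} therefore vanish. If $\psi\notin\Phi$, choose a forbidden arrow $(\alpha,\beta)$ with $\psi_{\beta\alpha}\neq0$ and with $\beta-\alpha$ minimal, and choose a line of the table that contains it. The $(\beta,\alpha)$ entry of \eqref{schur} is nonzero on the left, and it is zero on the right by minimality.
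\end{proof}

Given a Schubert problem $\Omega$ on $\mathbf m$, let $\Omega_i^\circ$ be the open Schubert cell of $\Omega_i$, and define
\[\Phi_\Omega=\{\phi\in\Phi:\im\phi_i\in\Omega_i^\circ\textup{ for }0\leq i\leq r\}.\]
Since $\dim A_i\geq k_i$, this is a nonempty open subset of a vector bundle over $\prod\Omega_i^\circ$. In particular it is irreducible.

\begin{lemma}\label{define w}
There is a unique permutation $w=w(\Omega)$ for which $\Sigma_w$ is a dense subset of $1+\Phi_\Omega$.
\end{lemma}

\begin{proof}
The set $\Phi_\Omega$ is defined by prescribing the ranks $r_{ij}$ of the maps $A_i\to Z_i/Z_i^j$ induced by the $\phi_i$. Let $I$ be the initial segment of $\prec$ ending with $A_i$. Let $J$ consist of the indices less than all of $Z_i$, together with the first $j$ indices of $Z_i$. For $i=0$ we have $\rho_{I,J}(1+\phi)=r_{0j}$. For $i\geq1$, the space $(1+\phi)E_I$ is spanned by the blocks $A_0,Z_0,d_1,d_2$ and by the graphs of $\phi_i,\ldots,\phi_r$. Modulo $E_J$, only $Z_0$, $d_2$ and the image of $\phi_i$ in $Z_i/Z_i^j$ survive. So $\rho_{I,J}(1+\phi)=m_0+1+r_{ij}$.

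Together with Lemma \ref{saturated}, this shows that $1+\Phi_\Omega$ is a finite disjoint union of locally closed sets $\Sigma_w$. It is irreducible, so exactly one of them is dense.
\end{proof}

Nothing so far depends on $X$. We now fix a regular Jordan matrix $X$ of size $n$. For $u\in U_v$, write $\xi=u^{-1}Xu$, an upper-triangular matrix. For blocks $D$ and $D'$, write $\xi_{D'D}$ for its component from $D$ to $D'$. The next lemma is a triangularity argument like the ones used to construct the paving \cite{T1,T2}. The indices $d_1$ and $d_2$ were inserted for its sake.

\begin{lemma}\label{coordinates}
The entries of the matrices $\xi_{Z_iZ_0}$, $\xi_{A_iA_0}$ and $\xi_{A_iZ_0}$, for $1\leq i\leq r$, are part of a system of coordinates on the affine space $U_v$.
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)$ be the position of one of these entries. Then $\beta$ lies in $A_0\cup Z_0$ while $\alpha$ and $\alpha+1$ do not, and $\alpha+1<\beta$. So both $u_{\alpha\beta}$ and $u_{\alpha+1,\beta}$ are free entries of $U_v$.

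Give each entry $u_{\gamma\delta}$ the degree $\delta-\gamma$. Order the entries by degree, and order those of equal degree by the column $\delta$. We have
\[\xi_{\alpha\beta}=\sum_{\gamma}(u^{-1})_{\alpha\gamma}X_{\gamma\gamma}u_{\gamma\beta}
+\sum_\gamma(u^{-1})_{\alpha\gamma}X_{\gamma,\gamma+1}u_{\gamma+1,\beta},\]
where the two sums are homogeneous of degrees $\beta-\alpha$ and $\beta-\alpha-1$.

If $X_{\alpha\alpha}\neq X_{\beta\beta}$, then $\xi_{\alpha\beta}$ is $(X_{\alpha\alpha}-X_{\beta\beta})u_{\alpha\beta}$ plus a polynomial in earlier entries. We call $u_{\alpha\beta}$ its pivot. If $X_{\alpha\alpha}=X_{\beta\beta}$, then the indices from $\alpha$ to $\beta$ lie in one Jordan block. The first sum vanishes, and the second has linear part $u_{\alpha+1,\beta}-u_{\alpha,\beta-1}$. So $\xi_{\alpha\beta}$ is $u_{\alpha+1,\beta}$ plus a polynomial in earlier entries, and we call $u_{\alpha+1,\beta}$ its pivot.

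The pivots are distinct, because $X_{\alpha\alpha}=X_{\beta\beta}$ implies $X_{\alpha+1,\alpha+1}=X_{\beta\beta}$. Replacing each pivot by the corresponding $\xi_{\alpha\beta}$ is thus a triangular change of coordinates.
\end{proof}

Define functions on $U_v\times\Phi$ by
\[x_i=\xi_{Z_iZ_0}\in\Hom(Z_0,Z_i),\qquad y_i=\xi_{A_iA_0}+\xi_{A_iZ_0}\phi_0\in\Hom(A_0,A_i)\]
for $1\leq i\leq r$. By Lemma \ref{coordinates}, they extend to a coordinate system $(x,y,t,\phi)$ on $U_v\times\Phi$, where $t$ denotes the remaining coordinates on $U_v$ and includes the entries of $\xi_{A_iZ_0}$. Let $\T$ be the affine space with coordinates $(y,t)$, so that
\[U_v\times\Phi\cong\R\times\T\times\Phi.\]
We regard this as a closed subvariety of the chart \eqref{chart} by putting $s=1+\phi$.

\begin{proposition}\label{equations}
The intersection of $\Hess(X,h)$ with $\R\times\T\times\Phi$ is defined by
\begin{equation}\label{squares}
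x_i\phi_0=\phi_iy_i\qquad(1\leq i\leq r).
\end{equation}
In particular, $P_v=\R\times\T\times\{0\}$.
\end{proposition}

\begin{proof}
The inverse of $1+\phi$ is $1-\phi$. So the flag $u(1+\phi)vB$ lies in $\Hess(X,h)$ exactly when the component of $(1-\phi)\xi(1+\phi)$ from $A_0$ to $Z_i$ vanishes for each $i\geq1$. That component is
\[\xi_{Z_iA_0}+\xi_{Z_iZ_0}\phi_0-\phi_i\bigl(\xi_{A_iA_0}+\xi_{A_iZ_0}\phi_0\bigr).\]
The first term is zero because $\xi$ is upper-triangular and $A_0<Z_i$.
\end{proof}

\section{Closures of cells}

The equations \eqref{squares} force $x_i$ to carry the image of $\phi_0$ into the image of $\phi_i$. As $\phi$ tends to zero the equations become empty, but these images have limits in the Grassmannians, and the limits solve a Schubert problem. This section makes that precise and draws the consequences.

Fix a Schubert problem $\Omega$ on $\mathbf m$ and put $w=w(\Omega)$. Let $\M^\circ$ be the set of solutions of \eqref{squares} in $\R\times\T\times\Phi_\Omega$, and let $\M$ be its closure in $\R\times\T\times\Phi$.

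\begin{lemma}\label{local model}
The variety $\M$ is irreducible, and it is the intersection of $\overline{P_w}$ with the chart \eqref{chart}.
\end{lemma}

\begin{proof}
For fixed $\phi$, the equations \eqref{squares} are linear in $(x,y)$. The image of $(x_i,y_i)\mapsto x_i\phi_0-\phi_iy_i$ consists of the maps $A_0\to Z_i$ that send $\ker\phi_0$ into $\im\phi_i$. Its dimension depends only on the ranks of $\phi_0$ and $\phi_i$. So $\M^\circ$ is a vector bundle over the irreducible variety $\Phi_\Omega$. By Lemma \ref{define w} and Proposition \ref{equations}, the part of $P_w$ in the chart is the restriction of this bundle to a dense subset of its base. The chart is open in $G/B$, so the result follows by taking closures.
\end{proof}

Let $\T^\circ\subseteq\T$ be the dense open set on which every $y_i$ is injective, and let $O\subseteq\M$ be the open set lying over $\T^\circ$. Define
\[\widetilde O=\left\{(x,y,t,\phi,L):
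\begin{array}{l}
x\in\R,\ (y,t)\in\T^\circ,\ L\in\Sol_\Omega(x),\\
\phi\in\Phi\textup{ satisfies \eqref{squares}},\ \im\phi_i\subseteq L_i\textup{ for }0\leq i\leq r
\end{array}\right\},\]
and let $\pi$ be the map that forgets $L$.

\begin{lemma}\label{resolution}
The map $\pi$ is a projective birational morphism from $\widetilde O$ onto $O$. If each $\Omega_i$ is smooth, then $\pi$ is a small resolution.
\end{lemma}

\begin{proof}
We build $\widetilde O$ as a tower of vector bundles. First choose $L\in\prod\Omega_i$ and $(y,t)\in\T^\circ$. The $x$ with $x_iL_0\subseteq L_i$ form a vector space of constant dimension. Given $x$, choose for each $i\geq1$ a complement $A_i'$ to $y_iA_0$ in $A_i$. It has dimension $p$. The maps $\phi_0:A_0\to L_0$ and $\phi_i|_{A_i'}:A_i'\to L_i$ can be chosen freely. Equation \eqref{squares} then determines $\phi_i$ on $y_iA_0$, and its values there lie in $x_iL_0\subseteq L_i$. So $\widetilde O$ is irreducible, and it is smooth if the $\Omega_i$ are.

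Let $\widetilde O_1\subseteq\widetilde O$ be the open set on which $\im\phi_i=L_i$ for all $i$. Outside of it, one of the freely chosen $k_i\times p$ matrices has rank less than $k_i$. So the complement of $\widetilde O_1$ has codimension at least $p-k+1$, where $k=\max k_i$.

The map $\pi$ is projective over $\R\times\T^\circ\times\Phi$, so its image there is closed and irreducible. It restricts to an isomorphism from $\widetilde O_1$ to the set of solutions of \eqref{squares} over $\T^\circ$ with $\im\phi_i\in\Omega_i$ for all $i$. Indeed, the inverse sets $L_i=\im\phi_i$, and then $x_iL_0\subseteq L_i$ follows from \eqref{squares}. The part of $\M^\circ$ over $\T^\circ$ is a nonempty open subset of this set. It is therefore dense in the image of $\pi$, and it is dense in $O$ by Lemma \ref{local model}. So the image is $O$, and $\pi$ is birational.

The fibers of $\pi$ over $\pi(\widetilde O_1)$ are points, and the rest of $O$ has codimension at least $p-k+1$. Every fiber has dimension at most $\sum k_i(m_i-k_i)\leq p/4$. Since $p\geq k^2$, we have $p-k+1>p/2$. Hence $\pi$ is small.
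\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main theorem}
Fix $\mathbf m=(m_0,\ldots,m_r)$, and let $n$, $h$ and $v$ be as in Section 3. For each regular Jordan matrix $X$ there is an isomorphism $P_v\cong\R\times\T$ with the following properties. Let $\Omega$ be any Schubert problem on $\mathbf m$, and let $w=w(\Omega)$, which does not depend on $X$.
\begin{enumerate}
\item The intersection $\overline{P_w}\cap P_v$ is $\{x\in\R:\Sol_\Omega(x)\neq\emptyset\}\times\T$.
\item The points of this intersection that lie in $\R\times\T^\circ$ have an open neighborhood $O$ in $\overline{P_w}$ with a projective birational morphism $\pi:\widetilde O\to O$ whose fiber over $(x,y,t)$ is $\Sol_\Omega(x)$.
\item If each $\Omega_i$ is smooth, then $\pi$ is a small resolution.
\end{enumerate}
\end{theorem}

\begin{proof}
The isomorphism is given by Proposition \ref{equations}. When $\phi=0$, the only condition on $L$ in the definition of $\widetilde O$ is that it lie in $\Sol_\Omega(x)$. So parts (2) and (3) follow from Lemmas \ref{local model} and \ref{resolution}.

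For part (1), write $\R_\Omega$ for the closed set of $x$ at which $\Omega$ has a solution. At each point of $\M^\circ$ the images of the $\phi_i$ form a solution. So the coordinate $x$ lies in $\R_\Omega$ on $\M^\circ$, and hence on $\M$. Conversely, $\R_\Omega\times\T^\circ\times\{0\}$ lies in the image of $\pi$, so its closure $\R_\Omega\times\T\times\{0\}$ lies in $\M$.
\end{proof}

The isomorphism $P_v\cong\R\times\T$ is the same for every $\Omega$. This lets us compare many closures inside one cell.

\begin{corollary}\label{murphy}
Fix $r\geq k\geq1$ and take $\mathbf m=(k,1,\ldots,1)$, so that $\R$ is the space of $k\times r$ matrices with columns $x_1,\ldots,x_r$. For each $k$-element set $I\subseteq\{1,\ldots,r\}$ there is a permutation $w_I$ such that $\overline{P_{w_I}}\cap P_v$ is the zero set of the maximal minor with columns $I$.

Consequently, for each affine variety $S$ defined over $\Q$ there is an intersection of cell closures with an open subset that maps smoothly onto $S$. For suitable $n$ and $h$, no stratification by unirational varieties refines the paving of $\Hess(X,h)$.
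\end{corollary}

\begin{proof}
Let $\Omega_0=\PP(Z_0)$. For $i\geq1$, let $\Omega_i$ be the single point $\Gr(0,Z_i)$ if $i\in I$, and the single point $\Gr(1,Z_i)$ otherwise. A solution is a line on which all the linear forms $x_i$ with $i\in I$ vanish. One exists exactly when the minor is zero. The first assertion is now Theorem \ref{main theorem}(1).

It follows that the product of any matroid stratum with $\T$ is open in the intersection of $\overline{P_v}$ with some of the $\overline{P_{w_I}}$. Lemma \ref{mnev} gives the second assertion. This product is also a union of strata in any stratification that refines the paving. Take $S$ to be an affine curve of genus one. Some stratum then dominates $S$, and that stratum is not unirational.
\end{proof}

Containment of a whole cell is decided by a general $x$, which leads to classical Schubert calculus.

\begin{corollary}\label{horn}
Let $\lambda,\mu,\nu$ be partitions with $|\lambda|+|\mu|=|\nu|$. There are $n$, $h$, $v$ and $w$ such that $P_v\subseteq\overline{P_w}$ if and only if $c_{\lambda\mu}^\nu\neq0$. In that case $\overline{P_w}$ is a union of exactly $c_{\lambda\mu}^\nu$ smooth analytic branches near a general point of $P_v$. If $c_{\lambda\mu}^\nu\geq2$, then $\overline{P_w}$ is neither normal nor Cohen--Macaulay.
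\end{corollary}

\begin{proof}
Choose $0<k<m$ so that the three partitions fit in a $k\times(m-k)$ rectangle, and take $\mathbf m=(m,m,m,m)$. Let $\Omega_0=\Gr(k,Z_0)$. Let $\Omega_1,\Omega_2,\Omega_3$ be the Schubert varieties of $k$-planes whose cohomology classes are indexed by $\lambda$, by $\mu$, and by the complement of $\nu$ in the rectangle. By Kleiman's transversality theorem \cite{Kl}, the set $\Sol_\Omega(x)$ has exactly $c=c_{\lambda\mu}^\nu$ points for general $x$. The criterion for containment follows from Theorem \ref{main theorem}(1).

Suppose $c>0$. Over an analytic neighborhood of a general $x$, the solutions are $c$ holomorphic functions $L^{(1)},\ldots,L^{(c)}$ of $x$. Their components $L_0^{(j)}$ are distinct, since $L_i=x_iL_0$. So near a general point of $P_v$, Lemma \ref{resolution} exhibits $\overline{P_w}$ as a union of $c$ vector subbundles of the trivial bundle with fiber $\Phi$. The $j^{th}$ is defined by \eqref{squares} and the conditions $\im\phi_i\subseteq L_i^{(j)}$. On the intersection of two of them, $\phi_0$ has rank less than $k$. This condition has codimension $p-k+1\geq2$ in each branch. If $c\geq2$, the variety has several branches and so is not normal. It is also not locally connected in codimension one, so it is not Cohen--Macaulay by Hartshorne's connectedness theorem \cite{H}.
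\end{proof}

At special $x$ the fiber of $\pi$ can be anything.

\begin{corollary}\label{stalks}
For each nonempty projective variety $S$ there are $n$, $h$, $w$ and a point of $\overline{P_w}$ with a neighborhood that has a small resolution whose fiber over the point is $S$. The local intersection cohomology of $\overline{P_w}$ at that point is $H^*(S)$.
\end{corollary}

\begin{proof}
Apply parts (2) and (3) of Theorem \ref{main theorem} to the Schubert problem and the point $x$ of Lemma \ref{reineke}.
\end{proof}

Last, we return to the setting of \cite{T2}. There a Hessenberg space is a subspace $H$ of the Lie algebra that contains the Borel subalgebra $\mathfrak b$ and is stable under it. The Hessenberg variety of an element $N'$ consists of the cosets $gB$ with $\operatorname{Ad}g^{-1}(N')\in H$.

\begin{corollary}\label{classical}
Corollaries \ref{murphy}, \ref{horn} and \ref{stalks} also hold for the cells of regular nilpotent Hessenberg varieties in each of the types $B_n$, $C_n$ and $D_n$.
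\end{corollary}

\begin{proof}
Each of the groups $SO_{2n+1}$, $Sp_{2n}$ and $SO_{2n}$ has a standard parabolic subgroup with Levi factor $GL_n$, obtained by omitting one simple root $\alpha$. Let $\mathfrak u$ be its nilradical. The sum $N'$ of the simple root vectors is congruent to $N$ modulo $\mathfrak u$. Let $H_h\subseteq\mathfrak{gl}_n$ be the Hessenberg space of $h$. Then $H=H_h\oplus\mathfrak u\oplus\mathfrak g_{-\alpha}$ is a Hessenberg space. For $g\in GL_n$, we have $\operatorname{Ad}g^{-1}(N')\in H$ exactly when $g^{-1}Ng\in H_h$. The flag variety of $GL_n$ is the closed union of the Schubert cells indexed by $S_n$. So the cells of $\Hess(N,h)$ are cells of the Hessenberg variety of $N'$ and $H$, with the same closures.
\end{proof}

\section{The Peterson variety}

The Peterson variety $\Y_n$ is irreducible of dimension $n-1$, and it is stable under the one-parameter group of Lemma \ref{kirwan}. We will find a holomorphic form on a component of one of its opposite cells, and then transport that form to intersection cohomology.

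The cells of $\Y_n$ are indexed by the compositions $\mathbf n=(n_1,\ldots,n_k)$ of $n$. The cell of $\mathbf n$ is $P_w$, where $w$ is the longest element of $S_{n_1}\times\cdots\times S_{n_k}$. Its closure is the intersection of $\Y_n$ with the flag variety of $GL_{n_1}\times\cdots\times GL_{n_k}$, and this equals $\Y_{n_1}\times\cdots\times\Y_{n_k}$. Let $C(\mathbf n)$ be the intersection of $\Y_n$ with the opposite Schubert cell through $wB$.

Peterson's theorem identifies $C(\mathbf n)$ with the spectrum of the small quantum cohomology ring of the partial flag variety of type $\mathbf n$ \cite{Ri}. We state it using the presentation of that ring due to Astashkevich--Sadov and Kim \cite{AS, Kim}, with signs absorbed into the quantum parameters.

\begin{lemma}\label{continuant}
Given monic polynomials $\chi_j(z)$ of degrees $n_j$ and scalars $q_1,\ldots,q_{k-1}$, define
\[K_0=1,\qquad K_1=\chi_1,\qquad K_j=\chi_jK_{j-1}-q_{j-1}K_{j-2}\quad(2\leq j\leq k).\]
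Then $C(\mathbf n)$ is isomorphic to the variety of tuples $(\chi_1,\ldots,\chi_k,q_1,\ldots,q_{k-1})$ with $K_k=z^n$.
\end{lemma}

These are $n$ weighted homogeneous equations in $n+k-1$ variables of positive weight. Their only solution with all $q_j=0$ is $\chi_j=z^{n_j}$. So $C(\mathbf n)$ has pure dimension $k-1$.

The intersection of $C(\mathbf n)$ with $\Y_l\times\Y_{n-l}$, for $0<l<n$, is either empty or of the form $C(n_1,\ldots,n_j)\times C(n_{j+1},\ldots,n_k)$, which has dimension $k-2$. Hence every component of $C(\mathbf n)$ meets the open cell of $\Y_n$.

Let $\eta_d$ denote the complete homogeneous symmetric polynomial of degree $d$. Fix $3\leq c<n$ and put $d=n-c+1$. For $\chi=(z-\zeta_1)\cdots(z-\zeta_c)$, divide with remainder:
\begin{equation}\label{division}
z^n=\chi F+R,\qquad \deg R<c.
\end{equation}
Expanding $z^n/\chi$ in powers of $z^{-1}$ shows that $F(z)=\eta_{d-1}(\zeta_1,\ldots,\zeta_c,z)$, and that the coefficient of $z^{c-1}$ in $R$ is $\eta_d(\zeta_1,\ldots,\zeta_c)$.

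\begin{lemma}\label{hypersurface}
The hypersurface $D\subseteq\PP^{c-1}$ defined by $\eta_d(\zeta_1,\ldots,\zeta_c)=0$ is smooth, and $\eta_d$ is irreducible. If $d\geq\binom{c+1}{2}$, then $D$ has a nonzero $S_c$-invariant holomorphic form of degree $c-2$.
\end{lemma}

\begin{proof}
The generating function for the $\eta_d$ gives $\partial\eta_d/\partial\zeta_i=F(\zeta_i)$. Suppose all these derivatives vanish. Then each root of $\chi$ is a root of $\chi F$ of strictly larger multiplicity, so $\chi$ divides $(\chi F)'$. Therefore $\chi$ divides
\[n\chi F-z(\chi F)'=zR'-nR.\]
This polynomial has degree less than $c$, so it is zero. Since $\deg R<n$ we get $R=0$, and then $\chi=z^c$. Thus the gradient of $\eta_d$ vanishes only at the origin. So $D$ is smooth, and $\eta_d$ is irreducible because $c\geq3$.

For the last assertion, take the residue along $D$ of
\[\frac{(\zeta_1+\cdots+\zeta_c)^{d-\binom{c+1}{2}}\prod_{i<j}(\zeta_i-\zeta_j)}{\eta_d(\zeta_1,\ldots,\zeta_c)}\ \sum_{i=1}^c(-1)^i\zeta_i\,d\zeta_1\wedge\cdots\wedge\widehat{d\zeta_i}\wedge\cdots\wedge d\zeta_c.\]
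The numerator has degree $d-c$, so the residue is a nonzero holomorphic form. The numerator and the sum are both alternating, so the form is invariant.
\end{proof}

\begin{lemma}\label{component}
Let $m\geq1$ and $n\geq(m^2+7m+8)/2$. There is a composition $\mathbf n$ with $m+2$ parts and a component $C_0$ of $C(\mathbf n)$ whose smooth projective models have a nonzero holomorphic $m$-form.
\end{lemma}

\begin{proof}
Take $c=m+2$. The hypothesis says exactly that $d\geq\binom{c+1}{2}$, and it implies $n-c>m$. Let $\Gamma$ be the variety of monic polynomials $\chi$ of degree $c$ for which the remainder in \eqref{division} has degree at most $m$. It is the quotient by $S_c$ of the affine cone over $D$. So it is irreducible of dimension $m+1$, and it has a dominant rational map to $D/S_c$. Invariant holomorphic forms on $D$ descend to holomorphic forms on any resolution of $D/S_c$. Hence the smooth projective models of $\Gamma$ have a nonzero holomorphic $m$-form. It remains to show that $\Gamma$ is birational to a component of some $C(\mathbf n)$.

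Up to sign, $R(0)=\zeta_1\cdots\zeta_c\,\eta_{d-1}(\zeta_1,\ldots,\zeta_c)$, and the irreducible polynomial $\eta_d$ does not divide this product. So $R(0)\neq0$ at a general point of $\Gamma$. Any common factor of $F$ and $R$ divides $z^n$, so $F$ and $R$ are coprime there. Also $\deg F=n-c>\deg R$.

Apply the Euclidean algorithm to $F$ and $R$, scaling each remainder to be monic. The result is a sequence of monic polynomials
\[K_k=z^n,\quad K_{k-1}=F,\quad K_{k-2}=-R/q_{k-1},\quad\ldots,\quad K_0=1\]
of strictly decreasing degrees. They satisfy the recursion of Lemma \ref{continuant} with $\chi_k=\chi$. The degrees are constant on a dense open subset of $\Gamma$, so we obtain a morphism from that subset to some $C(\mathbf n)$. The projection to $\chi_k$ is a left inverse. On the other hand $k-2\leq\deg R\leq m$, so
\[\dim C(\mathbf n)=k-1\leq m+1=\dim\Gamma.\]
Hence $k=m+2$, and $\Gamma$ maps birationally onto a component of $C(\mathbf n)$.
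\end{proof}

The last step uses a Gysin map into intersection cohomology, in the spirit of \cite{BBFGK}.

\begin{theorem}\label{peterson}
If $m\geq1$ and $n\geq(m^2+7m+8)/2$, then $IH^{m+2}(\Y_n)$ has a nonzero component of Hodge type $(m+1,1)$.
\end{theorem}

\begin{proof}
Write $Y=\Y_n$, let $C=C(\mathbf n)$ and $C_0$ be as in Lemma \ref{component}, and let $i:C\to Y$ be the inclusion. The codimension of $C$ in $Y$ is $e=n-m-2$. Choose a smooth dense subset $C^\circ\subseteq C_0$ that is open in $C$ and contained in the open cell of $Y$.

Let $\sigma:\widetilde Y\to Y$ be a projective resolution that is an isomorphism over the open cell. Let $\widetilde C$ be a projective resolution of the closure of $C^\circ$ in $\widetilde Y$ that is an isomorphism over $C^\circ$. Write $f:\widetilde C\to Y$ for the resulting map. The Gysin morphism and the decomposition theorem give morphisms of complexes of mixed Hodge modules
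\[Rf_*\Q(-e)[-2e]\longrightarrow R\sigma_*\Q\longrightarrow\IC_Y,\]
and the second is an isomorphism over the open cell.

Restrict to the open set $Y\setminus(\overline C\setminus C)$, in which $C$ is closed. There the first complex is supported on $C$, so the composite factors through $i_*i^!\IC_Y$. We obtain morphisms of mixed Hodge structures
\[H^m(\widetilde C)(-e)\longrightarrow H^{m+2e}(C,i^!\IC_Y)\longrightarrow H^{m+2e}(C^\circ,i^!\IC_Y)=H^m(C^\circ)(-e).\]
The equality is the Thom isomorphism for the smooth subvariety $C^\circ$ of the open cell. Up to a nonzero scalar, the composite is restriction from $\widetilde C$ to $C^\circ$.

Restriction to a dense Zariski-open subset is injective on $H^{m,0}(\widetilde C)$, and this space is nonzero by Lemma \ref{component}. So the middle group has a nonzero Hodge number of type $(m+e,e)$. By Lemma \ref{kirwan}, so does $IH^{m+2e}(Y)$. Since $\dim Y=m+e+1$, Poincar\'e duality and complex conjugation give a nonzero component of type $(m+1,1)$ in $IH^{m+2}(Y)$.
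\end{proof}

\begin{corollary}\label{no resolution}
If $n\geq8$, then $IH^3(\Y_n)\neq0$. Every smooth projective variety that maps onto $\Y_n$ has nonzero third Betti number, and so has no paving by affines.
\end{corollary}

\begin{proof}
Take $m=1$ in Theorem \ref{peterson}. By the decomposition theorem, $IH^3(\Y_n)$ is a direct summand of the third cohomology of any such variety. A projective variety paved by affines has cohomology only in even degrees.
\end{proof}

When $n=8$, the class comes from the opposite cell of the composition $(1,4,3)$, and from the quotient by $S_3$ of the plane sextic $\eta_6=0$, which is an elliptic curve.

\end{document}
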